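\documentclass[letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=30mm, top=25mm, right=30mm, bottom=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\wt}{\mathrm{wt}}

\title{Subgroup Growth of Golod--Shafarevich Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barnea and Schlage-Puchta asked whether a Golod--Shafarevich group can have subexponential subgroup growth. For every $\beta>0$ we construct one with at most $\exp(\exp((\log n)^\beta))$ subgroups of index at most $n$, for all large $n$. By a bound of Jaikin-Zapirain this is optimal up to the value of $\beta$. The examples are residually finite torsion groups, and they are quotients of the free group $F_2$ by characteristic subgroups. We also answer a question of the same authors on pro-$p$ groups of positive rank gradient.
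\end{abstract}

\maketitle

\section{Introduction}
Fix a prime $p$. For a finitely generated group $\Gamma$ we write $s_n(\Gamma)$ for the number of subgroups of index at most $n$, and $s_n^{\mathrm{ch}}(\Gamma)$ for the number of these that are characteristic. As in \cite{LS}, a function has \emph{type} $n^{\log n}$ if, for some $a,b>0$, it is always at most $n^{a\log n}$ and infinitely often at least $n^{b\log n}$.

The group $\Gamma$ is \emph{Golod--Shafarevich} if it has a presentation $\langle X\mid R\rangle$, with $X$ finite, such that
$$1-|X|\tau+\sum_{r\in R}\tau^{\deg r}<0\quad\text{for some }\tau\in(0,1).$$
Here $\deg r$ is the depth of $r$ in the Zassenhaus filtration of the free group. Allowing the generators to have different degrees gives the \emph{generalized} Golod--Shafarevich groups, see Section \ref{sec:filtration}.

These groups are big in many senses. They have infinite torsion quotients \cite{Go} and infinite quotients with property (T) \cite{Er11}, and their normal subgroup growth has the maximal type $n^{\log n}$ \cite{BS}. For the number of all subgroups, Jaikin-Zapirain \cite[Appendix B]{Er11} obtained a lower bound of the form
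\begin{equation}\label{eq:JZ}
s_n(\Gamma)\geq \exp(\exp((\log n)^\gamma))\quad\text{for some $\gamma>0$ and infinitely many $n$}.
\end{equation}
This is far below the exponential growth of a free pro-$p$ group. Barnea and Schlage-Puchta \cite[Problem 6]{BS} asked for a generalized Golod--Shafarevich group of subexponential subgroup growth; see also the problems in Ershov's survey \cite[Section 14]{Er12}. We show that such groups exist, and that \eqref{eq:JZ} is the true order of magnitude.

\begin{theorem}\label{thm:main}
For every prime $p$ and every $\beta>0$ there is a characteristic subgroup $K$ of $F_2$ such that $\Gamma=F_2/K$ is a residually finite Golod--Shafarevich $p$-group, and for all large $n$
\begin{equation}\label{eq:upper}
s_n(\Gamma)\leq\exp(\exp((\log n)^\beta)).
\end{equation}
\end{theorem}

For $\beta<1$ the bound is eventually smaller than $\exp(n^\varepsilon)$ for every $\varepsilon>0$. The profinite completion of $\Gamma$ is a Golod--Shafarevich pro-$p$ group with the same subgroup growth, so the question is settled for both abstract and pro-$p$ groups.

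To our knowledge, the existence of an infinite residually finite torsion quotient of $F_2$ by a characteristic subgroup is also new. The subgroup $K$ cannot be fully invariant, since $\Gamma$ would then have bounded exponent and be finite by \cite{Ze}. Infinite linear quotients in which simple closed curves or primitive elements have finite order were found in \cite{KSa,MP}, and infinite simple characteristic quotients in \cite{CF}. The former are not torsion groups and the latter are not residually finite.

The construction can start from any generalized Golod--Shafarevich group.

\begin{theorem}\label{thm:general}
Every generalized Golod--Shafarevich group $\Gamma_0$ has a quotient $\Gamma_0/K$ which is a residually finite generalized Golod--Shafarevich $p$-group satisfying \eqref{eq:upper} for some $\beta<1$. If $\Gamma_0$ is the fundamental group of a closed orientable surface of genus at least $2$, then $K$ can be chosen characteristic, with $\Gamma_0/K$ Golod--Shafarevich.
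\end{theorem}

To obtain characteristic subgroups we build on the work of Hanany and Lubotzky \cite{HL}. They find $n^{\log n}$ characteristic subgroups of a free group using two properties of the layers of the Zassenhaus filtration. The layers are exponentially large, and the automorphism group acts on all of them through one finite group. So there is ample room for invariant relations inside a single layer.

We impose relations in infinitely many layers. A collection of $N$ subgroups can be destroyed by about $\log N$ well chosen relations. We use this to force every subgroup of index $p^k$ to contain the term of depth about $k^\beta$ of the filtration. Such subgroups need few generators, so there are few subgroups of the next index, and the process can continue. To keep the kernel characteristic we must also impose the whole orbit of each relation. A quantitative form of the lemma of \cite{HL} shows that, for $F_2$ and surface groups, this multiplies the cost by only a constant.

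The rewriting of generators in Section \ref{sec:generators} comes from \cite[Section 3]{Er11}. Destroying many small quotients by a few generic relations has a precedent in Smoktunowicz's Golod--Shafarevich algebras whose infinite dimensional quotients all grow exponentially; see the account in \cite{SB}.

Although our groups have few subgroups, they have as many characteristic subgroups as possible. The same argument answers \cite[Problem 5]{BS} for pro-$p$ groups. For general profinite groups that problem has a negative answer \cite{KSc}.

\begin{proposition}\label{prop:char}
Let $\Gamma$ be a Golod--Shafarevich group, or an infinite finitely generated pro-$p$ group of positive lower rank gradient. Then $s_n^{\mathrm{ch}}(\Gamma)$ has type $n^{\log n}$.
\end{proposition}

\section{The Zassenhaus filtration and invariant relations}\label{sec:filtration}
Let $\Gamma$ be finitely generated and let $I$ be the augmentation ideal of $\Fp\Gamma$. The Zassenhaus filtration is $D_n=\{g\in\Gamma: g-1\in I^n\}$. Put $L_n=D_n/D_{n+1}$ and $c_n=\dim L_n$. We use the theorems of Jennings and Quillen, see \cite[Chapters 11 and 12]{DDMS} and \cite{Qu}. The map $g\mapsto g-1$ identifies $L=\bigoplus L_n$ with the restricted Lie subalgebra of $\gr\Fp\Gamma=\bigoplus I^n/I^{n+1}$ generated by $I/I^2$, and
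\begin{equation}\label{eq:jennings}
\sum_{n\geq0}\dim(I^n/I^{n+1})\,t^n=\prod_{n\geq1}\bigl(1+t^n+\dots+t^{(p-1)n}\bigr)^{c_n}.
\end{equation}

More generally, let $F$ be free on a finite set $X$ whose elements have positive integer degrees. Embed $F$ in the ring of non-commutative power series over $\Fp$ by $x\mapsto1+u_x$, where $\deg u_x=\deg x$. Let $\deg w$ be the least degree of a monomial in $w-1$, and put $F(n)=\{w:\deg w\geq n\}$. These normal subgroups form a base of the pro-$p$ topology, and
$$[F(i),F(j)]\leq F(i+j),\qquad F(i)^p\leq F(pi).$$
For a quotient $\Gamma$ of $F$ we write $\Gamma(n)$ for the image of $F(n)$, and for a pro-$p$ quotient we take the closure of the image. If all generators have degree $1$ then $\Gamma(n)=D_n$.

For a family $S$ in $F$ put $H_S(t)=\sum_{s\in S}t^{\deg s}$. A group is generalized Golod--Shafarevich if it has a presentation $\langle X\mid R\rangle$ such that, for some choice of degrees and some $\tau\in(0,1)$,
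\begin{equation}\label{eq:GS}
1-H_X(\tau)+H_R(\tau)<0.
\end{equation}
We call $H_S(\tau)$ the \emph{weight} of $S$. The Golod--Shafarevich theorem says that the pro-$p$ completion of such a group is infinite. If all generators have degree $1$, it says moreover that \eqref{eq:jennings} diverges at $t=\tau$. See \cite[Section 2]{Er11}.

\begin{definition}\label{def:bounded}
Let $\Gamma_0=\langle X\mid R\rangle$. A subgroup $A\leq\Aut(\Gamma_0)$ is \emph{$\tau$-bounded} if there is a constant $C_0$ with the following property. For every $m\geq1$ and $w\in\Gamma_0(m)$ there is a set $S_w\subseteq F$ with $H_{S_w}(\tau)\leq C_0\tau^m$, such that $S_w$ and the orbit $A\cdot w$ generate the same closed normal subgroup of $\Gamma_0$ in the pro-$p$ topology.
\end{definition}

The trivial group is $\tau$-bounded. We will show that so is the full automorphism group of $F_2$ or of a surface group, for suitable $\tau$.

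For $m\geq1$ let $A_m$ be the group of automorphisms of $\Gamma$ acting trivially on $\Gamma/D_{m+1}$. It is normal and of finite index in $\Aut(\Gamma)$. The case $m=1$ of the first assertion below is \cite[Lemma 2.2]{HL}. The second assertion is the mod $p$ form of the Johnson homomorphism, compare \cite{Mo}.

\begin{lemma}\label{lem:depth}
If $\varphi\in A_m$ and $v\in D_n$, then $\varphi(v)v^{-1}\in D_{n+m}$. Moreover, $\varphi-1$ induces a derivation $\partial_\varphi$ of degree $m$ of $\gr\Fp\Gamma$ with $\partial_\varphi L_1\subseteq L_{m+1}$. The map $\varphi\mapsto\partial_\varphi$ is an additive homomorphism on $A_m$ with kernel $A_{m+1}$.
\end{lemma}
\begin{proof}
For $g\in\Gamma$ we have
\begin{equation}\label{eq:move}
(\varphi-1)(g-1)=(\varphi(g)g^{-1}-1)g.
\end{equation}
Hence $(\varphi-1)I\subseteq I^{m+1}$. The identity $(\varphi-1)(ab)=(\varphi-1)(a)\cdot\varphi(b)+a\cdot(\varphi-1)(b)$ gives $(\varphi-1)I^n\subseteq I^{n+m}$ by induction, and it shows that the induced map is a derivation. Taking $g=v$ in \eqref{eq:move} proves the first assertion.

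Equation \eqref{eq:move} also shows that $\partial_\varphi L_1\subseteq L_{m+1}$, and that $\partial_\varphi=0$ exactly when $\varphi\in A_{m+1}$. Finally, $\varphi\psi-1=(\varphi-1)+(\psi-1)+(\varphi-1)(\psi-1)$, and the last term raises degrees by at least $2m>m$.
\end{proof}

For the rest of this section $\pi$ is one of the groups
$$F_2=\langle x_1,y_1\rangle,\qquad \Bigl\langle x_1,y_1,\dots,x_g,y_g\Bigm|\prod_i[x_i,y_i]\Bigr\rangle\quad(g\geq2),$$
with all generators of degree $1$. Put $(d,e)=(2,0)$ in the first case and $(d,e)=(2g,1)$ in the second. Let $\lambda>1$ be the larger root of $\lambda^2-d\lambda+e=0$. The relator has degree $2$, so \eqref{eq:GS} holds for all $\tau$ slightly greater than $1/\lambda$. We need the following computation for free and Demushkin groups, see \cite{MRT}.

\begin{proposition}\label{prop:dims}
For $\Gamma=\pi$ the series \eqref{eq:jennings} equals $1/(1-dt+et^2)$, and
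$$c_n=\sum_{p^i\mid n}w_{n/p^i},\qquad\text{where}\quad w_n=\frac1n\sum_{j\mid n}\mu(n/j)\bigl(\lambda^j+e\lambda^{-j}\bigr).$$
In particular $c_n=\lambda^n/n+O(\lambda^{n/2})$.
\end{proposition}

Let $B$ be the stabilizer of $[x_1,y_1]$ in $\Aut(F_2)$ in the first case, and let $B=\Aut(\pi)$ in the second. By a theorem of Nielsen, every automorphism of $F_2$ maps $[x_1,y_1]$ to a conjugate of $[x_1,y_1]^{\pm1}$. So in both cases the image $O_m$ of $B\cap A_m$ in $\Out(\pi)$ has finite index. The group $\Out(\pi)$ is $\mathrm{GL}_2(\mathbb Z)$ or an extended mapping class group, so $O_m$ is finitely generated. By Lemma \ref{lem:depth}, $O_m/O_{m+1}$ is an elementary abelian $p$-group. Denote its dimension by $o_m$.

The next lemma says that $o_m$ is smaller than $c_m$ by a factor of order $m$. This is what makes the series $\sum o_m\lambda^{-m}$ converge.

\begin{lemma}\label{lem:small}
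We have $o_m=O(\lambda^m/m^2)$.
\end{lemma}
\begin{proof}
Let $X_i,Y_i\in L_1$ be the classes of the generators, and put $\omega=\sum_i[X_i,Y_i]$. In the surface case $\omega=0$. In the free case $\omega$ is the class of an element fixed by $B$. Either way $\partial_\varphi\omega=0$ for $\varphi\in B\cap A_m$. Thus $\partial_\varphi$ is determined by the tuple $(\partial_\varphi X_i,\partial_\varphi Y_i)_i$, and this tuple lies in the kernel of
$$\kappa:L_{m+1}^d\to L_{m+2},\qquad(a_i,b_i)_i\mapsto\sum_i\bigl([a_i,Y_i]+[X_i,b_i]\bigr).$$

Let $\mathfrak g$ be the ordinary Lie subalgebra of $L$ generated by $L_1$. The image of $\kappa$ is $[L_{m+1},L_1]$, which contains $\mathfrak g_{m+2}$. The algebra $L$ is spanned by the $p^j$-th powers, $j\geq0$, of homogeneous elements of $\mathfrak g$. Hence $[L,L]\subseteq\mathfrak g$, and by Jacobson's formula the $p$-th power map is additive modulo $\mathfrak g$. So $L_n/\mathfrak g_n$ is an image of $L_{n/p}$ if $p\mid n$, and is zero otherwise. It follows that
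$$\dim\ker\kappa\leq dc_{m+1}-c_{m+2}+O(\lambda^{m/2}).$$

In the surface case we can also discard inner automorphisms. Conjugation by an element of $D_m$ lies in $A_m$, and it induces the inner derivation given by its class $z\in L_m$. We claim that this derivation is nonzero if $z\neq0$.

Consider the free algebra on the $X_i,Y_i$ modulo $\omega$. It maps onto $\gr\Fp\pi$ and is spanned by the words with no subword $X_1Y_1$. These words are counted by $1/(1-dt+t^2)$, so by Proposition \ref{prop:dims} they form a basis of $\gr\Fp\pi$. Multiplication by $X_2$ or $Y_2$ on either side takes basis words to basis words. If $z$ commutes with $X_2$ and $Y_2$, its expression in this basis therefore commutes with them in the free algebra. It is then a polynomial in $X_2$ and also in $Y_2$, so $z=0$.

In both cases we obtain
$$o_m\leq dc_{m+1}-c_{m+2}-ec_m+O(\lambda^{m/2})=\lambda^m\Bigl(\frac{d\lambda}{m+1}-\frac{\lambda^2}{m+2}-\frac em\Bigr)+O(\lambda^{m/2}).$$
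Since $d\lambda-\lambda^2-e=0$, the bracket is $O(1/m^2)$.
\end{proof}

\begin{corollary}\label{cor:bounded}
There is $\tau_1>1/\lambda$ such that $\Aut(\pi)$ is $\tau$-bounded for every $\tau<\tau_1$.
\end{corollary}
\begin{proof}
Choose $M$ with $\sum_{m\geq M}o_m\lambda^{-m}<1$. As $O_M$ is finitely generated, $\Phi=O_M^p[O_M,O_M]$ has finite index in $O_M$. So there is $M'\geq M$ with $\Phi O_n=\Phi O_{M'}$ for all $n\geq M'$. For each $m$ with $M\leq m<M'$, choose $o_m$ elements $h\in B\cap A_m$ that generate $O_m/O_{m+1}$, and put $m(h)=m$ for them. Let $\mathcal S$ be the set of all chosen elements.

For $n\geq M'$ the set $\mathcal S$ generates $O_M$ modulo $\Phi O_n$. By Burnside's basis theorem it generates the finite $p$-group $O_M/O_n$. Since $\mathcal S$ is finite, there is $\tau_1\in(1/\lambda,1)$ such that
$$q:=\sum_{h\in\mathcal S}\tau^{m(h)}<1\qquad\text{for }\tau<\tau_1.$$

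Put $A'=\Inn(\pi)(B\cap A_M)$ and write $\Aut(\pi)=\bigcup_{\sigma\in T}A'\sigma$ with $T$ finite. Let $\delta_h(v)=h(v)v^{-1}$. Given $w\in D_m$, consider the elements
$$\delta_{h_1}\delta_{h_2}\cdots\delta_{h_k}(\sigma(w)),\qquad k\geq0,\quad h_i\in\mathcal S,\quad\sigma\in T.$$
By Lemma \ref{lem:depth} such an element lies in $D_{m+m(h_1)+\dots+m(h_k)}$. Lift each to a word of at least this degree. The lifts form a set $S_w$ of weight at most $|T|\tau^m/(1-q)$.

Let $N$ be the normal closure of $S_w$ in $\pi$. It is contained in the subgroup generated by the orbit of $w$. Conversely, $h(N)\leq N$ for $h\in\mathcal S$, because $h(v)=\delta_h(v)v$. So the finite index subgroup $ND_n$ is invariant under $\mathcal S$. It is also invariant under $\Inn(\pi)$ and $B\cap A_n$, and for $n\geq M'$ these together generate $A'$. As $ND_n$ contains $\sigma(w)$ for all $\sigma\in T$, it contains the orbit of $w$. Hence so does the closure $\bigcap_nND_n$ of $N$.
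\end{proof}

\section{Generators of open subgroups}\label{sec:generators}
In this section $G$ is any pro-$p$ quotient of the pro-$p$ completion of $F$. For an open subgroup $U$ we write $\Phi(U)$ for its Frattini subgroup and $d(U)=\dim U/\Phi(U)$ for its number of generators.

A \emph{labelled family} is a finite family $Y$ in $G$ with positive integer labels $\ell(y)$ such that $y\in G(\ell(y))$. We put $H_Y(t)=\sum_{y\in Y} t^{\ell(y)}$. The set $X$, labelled by degrees, is an example. The following is the weighted Schreier formula of \cite[Section 3]{Er11}.

\begin{lemma}\label{lem:schreier}
An open subgroup $U$ of index $p^k$ is generated by a labelled family $Y$ such that, for some positive integers $n_1,\dots,n_k$,
$$1-H_Y(t)=(1-H_X(t))\prod_{j=1}^k\bigl(1+t^{n_j}+\dots+t^{(p-1)n_j}\bigr).$$
\end{lemma}
\begin{proof}
We use induction on $k$. Let $U$ be normal of index $p$ in a subgroup generated by a labelled family $Z$. Choose $x\in Z\setminus U$ with the largest label $n$. Multiply every other member of $Z\setminus U$ by a power of $x$ so that it lies in $U$. By the choice of $x$, its label remains valid.

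By Schreier's lemma $U$ is generated by $x^p$ and the conjugates $z^{x^i}$, where $z$ runs over the other members of $Z$ and $0\leq i<p$. We may replace $z^{x^i}$ by the commutator $[z,x,\dots,x]$ with $i$ copies of $x$. Give it the label $\ell(z)+in$, and give $x^p$ the label $pn$. With $f=1+t^n+\dots+t^{(p-1)n}$ we get $H_Y=(H_Z-t^n)f+t^{pn}$. This is equivalent to $1-H_Y=(1-H_Z)f$.
\end{proof}

Assume now that $H_X(\tau)>1$, and let $t_0\in(0,\tau)$ be the solution of $H_X(t_0)=1$. Put
$$\beta_0=1-\frac{\log\tau}{\log t_0}\in(0,1).$$
For $d$ generators of degree $1$ this is $\log(d\tau)/\log d$.

\begin{corollary}\label{cor:rank}
Let $\beta_0<\beta<1$. There are $\theta\in(\tau,1)$ and $C\geq\log|X|$, independent of $G$, with the following property. If $U$ is open of index $p^k$ and $G(m)\leq\Phi(U)$, then
$$d(U)\leq\theta^{-m}e^{C(k+1)^\beta}.$$
\end{corollary}
\begin{proof}
Since $\beta>\beta_0$, we can choose $\theta\in(\tau,1)$ with $t:=\theta^{1/(1-\beta)}<t_0$. Take $Y$ and $n_1,\dots,n_k$ from Lemma \ref{lem:schreier}. We have $H_Y(t)\geq0$ and $H_X(t)<1$, so
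$$2^{\sum_jt^{n_j}}\leq\prod_j(1+t^{n_j})\leq\frac1{1-H_X(t)}.$$
Thus $\sum_jt^{n_j}$ is bounded by a constant $C_1$ depending only on $H_X$ and $t$. By H\"older's inequality,
$$\sum_j\theta^{n_j}=\sum_j(t^{n_j})^{1-\beta}\leq C_1^{1-\beta}k^\beta.$$
Evaluating Lemma \ref{lem:schreier} at $\theta$ now gives
$$H_Y(\theta)\leq H_X(\theta)\exp\Bigl(p\sum_j\theta^{n_j}\Bigr)\leq e^{C(k+1)^\beta}$$
for a suitable $C$. The members of $Y$ with label at least $m$ lie in $\Phi(U)$ and can be discarded. At most $\theta^{-m}H_Y(\theta)$ members remain.
\end{proof}

\section{Proofs of the main results}
Theorems \ref{thm:main} and \ref{thm:general} both follow from the next statement.

\begin{theorem}\label{thm:construction}
Let $\Gamma_0=\langle X\mid R\rangle$ satisfy \eqref{eq:GS} at $\tau$. Let $A\leq\Aut(\Gamma_0)$ be $\tau$-bounded, and let $\beta_0<\beta<1$. Then there is an $A$-invariant normal subgroup $K$ such that $\Gamma=\Gamma_0/K$ is a residually finite $p$-group, has a presentation on $X$ satisfying \eqref{eq:GS} at $\tau$, and has
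$$\log\log s_n(\Gamma)=O((\log n)^\beta).$$
\end{theorem}
\begin{proof}
Put $\eta=H_X(\tau)-1-H_R(\tau)>0$. To \emph{impose} a word $w\in F(m)$ will mean to add to the relators the set $S_w$ that Definition \ref{def:bounded} attaches to its image in $\Gamma_0$. This adds weight at most $C_0\tau^m$, and $w$ becomes trivial in the pro-$p$ group presented.

Take $\theta$ and $C$ from Corollary \ref{cor:rank}. For $k\geq1$ define the nondecreasing sequences
$$m_k=\lceil ak^\beta\rceil,\qquad E_k=\theta^{-m_k}e^{Ck^\beta},\qquad r_k=\lceil kpE_k\rceil.$$
Since $\tau<\theta$, we can fix $a$ so large that
\begin{equation}\label{eq:cost}
C_0\sum_{k\geq1}r_k\tau^{m_k}\leq2pC_0\sum_{k\geq1}k\,e^{Ck^\beta}(\tau/\theta)^{ak^\beta}<\eta/3.
\end{equation}

First, as in \cite{Go}, enumerate the elements $v_1,v_2,\dots$ of $F$ and impose $v_i^{p^{j_i}}\in F(p^{j_i})$ for every $i$. Choose the $j_i$ so large that the added weight is less than $\eta/3$. Let $G_0$ be the pro-$p$ group with the relators obtained so far.

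Next, consider the following condition on a quotient $G$ of $G_0$:
$$(*_k)\qquad\text{every open subgroup of index $p^k$ contains $G(m_k)$.}$$
It passes to quotients. If it holds and $U$ has index $p^{k-1}$, then every maximal subgroup of $U$ contains $G(m_k)$. So $G(m_k)\leq\Phi(U)$, and Corollary \ref{cor:rank} gives
\begin{equation}\label{eq:rank}
d(U)\leq E_k\qquad\text{whenever }[G:U]=p^{k-1}.
\end{equation}
We construct successive quotients $G_k$ satisfying $(*_j)$ for $1\leq j\leq k$, where $G_k$ is obtained from $G_{k-1}$ by imposing $r_k$ words from $F(m_k)$.

Suppose that $G_{k-1}$ has been constructed. We claim that each of its open subgroups of index at most $p^{k-1}$ has at most $pE_k$ generators. For $k=1$ this holds because $|X|\leq E_1$. For $k\geq2$, the subgroups of index at most $p^{k-2}$ are covered by \eqref{eq:rank}. A subgroup of index $p^{k-1}$ has index $p$ in one of these, so Schreier's bound applies to it.

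An open subgroup $U$ has fewer than $p^{d(U)}$ maximal subgroups. Every subgroup of index $p^k$ is reached from $G_{k-1}$ by passing to a maximal subgroup $k$ times. Hence $G_{k-1}$ has fewer than $p^{r_k}$ open subgroups of index $p^k$.

Let $\mathcal V$ be the set of those that do not contain $G_{k-1}(m_k)$. The preimage in $F(m_k)$ of each $V\in\mathcal V$ has index at least $p$. Choose a finite quotient of $F(m_k)$ whose kernel lies in all these preimages, and pick $r_k$ independent uniform elements of it. For a given $V$, the probability that they all lie in the image of its preimage is at most $p^{-r_k}$. As $|\mathcal V|<p^{r_k}$, there are $r_k$ words in $F(m_k)$ such that no member of $\mathcal V$ contains all their images.

Impose these words to obtain $G_k$. An open subgroup of index $p^k$ in $G_k$ pulls back to a subgroup of $G_{k-1}$ containing all of them, and so to a subgroup outside $\mathcal V$. This proves $(*_k)$.

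Let $R'$ be the set of all relators used, let $G$ be the pro-$p$ group they present, and let $\Gamma=\Gamma_0/K$ be the image of $\Gamma_0$ in $G$. The subgroup $K$ is the closed normal subgroup generated by a union of $A$-orbits, so it is $A$-invariant. The group $\Gamma$ is residually finite, and it is a $p$-group by the first step. Its finite quotients are therefore $p$-groups, and its profinite completion is $G$. Since $G$ satisfies $(*_k)$ for every $k$, counting chains with \eqref{eq:rank} gives
$$s_n(\Gamma)\leq(k+1)p^{kE_k}\qquad\text{for }p^k\leq n<p^{k+1},\ k\geq1.$$
As $\log E_k=O(k^\beta)$, this is the required bound.

It remains to present the abstract group $\Gamma$. Let $N$ be the normal closure of $R'$ in $F$. The kernel of $F\to\Gamma$ is the countable group $\bigcap_nNF(n)$. Each of its elements is congruent modulo $N$ to words of arbitrarily large degree. Choose one such word for each element, with total weight less than $\eta/3$. Together with $R'$ these words present $\Gamma$. By \eqref{eq:cost}, the total weight added to $R$ is less than $\eta$, so \eqref{eq:GS} still holds.
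\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Gamma_0=F_2$ and $A=\Aut(F_2)$. Here $\lambda=2$ and $\beta_0=\log_2(2\tau)$. By Corollary \ref{cor:bounded} we can choose $\tau>1/2$ such that $A$ is $\tau$-bounded and $\beta_0<\beta$. Apply Theorem \ref{thm:construction} with an exponent strictly between $\beta_0$ and $\min(\beta,1)$. For large $n$, the difference of the exponents absorbs the implied constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For the first assertion apply Theorem \ref{thm:construction} with $A$ trivial, and then increase the exponent slightly. For a surface group take $A=\Aut(\Gamma_0)$ and $\tau$ slightly greater than $1/\lambda$. The standard presentation satisfies \eqref{eq:GS} at $\tau$, and $A$ is $\tau$-bounded by Corollary \ref{cor:bounded}.
\end{proof}

\begin{remark}
The proof bounds generators as well as subgroups: every open subgroup $U$ of $G$ has $\log d(U)=O(1+(\log[G:U])^\beta)$. It also applies to a generalized Golod--Shafarevich pro-$p$ group in place of $\Gamma_0$. One takes $A$ trivial and omits the torsion relations and the last paragraph.
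\end{remark}

\section{Lower bounds}
In \cite[Section 2]{BS} the bound of Jaikin-Zapirain is quoted as $p^{n^\beta}$. By Theorem \ref{thm:main} this cannot hold with $n$ denoting the index. We therefore include a proof of the form \eqref{eq:JZ}, which is the one showing that our result is optimal.

Note first that a Golod--Shafarevich inequality at $\tau$ also holds at some $\tau'<\tau$. The series \eqref{eq:jennings} then diverges at $\tau'$, so $\sum c_n(\tau')^n=\infty$. Consequently
\begin{equation}\label{eq:exp}
\limsup_n c_n^{1/n}>1/\tau>1.
\end{equation}

\begin{proposition}[Jaikin-Zapirain]
Every Golod--Shafarevich group satisfies \eqref{eq:JZ}.
\end{proposition}
\begin{proof}
Let $\Gamma=\langle X\mid R\rangle$ with $d=|X|$ and $\eta=d\tau-1-H_R(\tau)>0$. For a finite dimensional space with a filtration $V=V_0\supseteq V_1\supseteq\dots$ ending in $0$, put
$$\wt(V)=\sum_i\tau^i\dim(V_i/V_{i+1})=(1-\tau)\sum_i\tau^i\dim(V/V_{i+1}).$$
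This is at most $\dim V$. It is additive over a subspace and the corresponding quotient, and it does not increase under a filtered surjection.

Put $\Lambda=\Fp[\Gamma/D_{n+1}]$, filtered by the powers of its augmentation ideal. Then $H_1(D_{n+1},\Fp)$ is the middle homology of the cellular complex
$$\bigoplus_{r\in R}\Lambda\longrightarrow\bigoplus_{x\in X}\Lambda\longrightarrow\Lambda.$$
Shift the filtrations of the summands by $\deg r$ on the left and by $1$ in the middle. The Fox derivatives of $r$ lie in the $(\deg r-1)$-th power of the augmentation ideal, so the first map is filtered. The boundaries therefore have weight at most $H_R(\tau)\wt(\Lambda)$. For $i\geq1$ the second map takes the $i$-th term of the filtration onto the $i$-th term. The cycles therefore have weight at least $(d\tau-1)\wt(\Lambda)$. Using \eqref{eq:jennings},
$$\dim H_1(D_{n+1},\Fp)\geq\eta\,\wt(\Lambda)\geq\eta(1+\tau^n)^{c_n}\geq\eta\,2^{c_n\tau^n}.$$

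By \eqref{eq:exp} there is $b>1$ with $c_n\tau^n\geq b^n$ for infinitely many $n$. Since $c_i\leq d^i$, the subgroups of index $p$ in $D_{n+1}$ have index at most $N=p^{d^{n+1}}$ in $\Gamma$. Counting them gives $\log\log s_N(\Gamma)\geq b^n\log2-O(1)$ for these $n$. So any $\gamma<\log b/\log d$ will do.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:char}]
We first show that $\limsup c_n^{1/n}>1$. For a Golod--Shafarevich group this is \eqref{eq:exp}.

Let $\Gamma$ be a pro-$p$ group of positive lower rank gradient. By Schreier's bound this means that, for some $\rho>0$, every open subgroup $U$ has $d(U)\geq\rho[\Gamma:U]$. Let $M$ be a finite $\Fp[[\Gamma]]$-module, and let $U$ be an open normal subgroup acting trivially on $M$. The module $M\otimes\Fp[\Gamma/U]$ has a filtration with $[\Gamma:U]$ factors isomorphic to $M$. By Shapiro's lemma,
$$d(U)\dim M=\dim H_1(\Gamma,M\otimes\Fp[\Gamma/U])\leq[\Gamma:U]\dim H_1(\Gamma,M).$$
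So $\dim H_1(\Gamma,M)\geq\rho\dim M$. Take $M=\Fp[[\Gamma]]/I^n$, where $I$ is now the closed augmentation ideal. Then $H_1(\Gamma,M)=I^n/I^{n+1}$. Thus the codimension of $I^n$ grows by a factor of at least $1+\rho$ at each step, and \eqref{eq:jennings} gives $\limsup c_n^{1/n}\geq1+\rho$.

The rest follows \cite{BS} and \cite{HL}. Fix $b$ with $1<b<\limsup c_n^{1/n}$. For infinitely many $n$ we have $c_nb^{-n}\geq c_ib^{-i}$ for all $i<n$. For these $n$,
$$\log_p[\Gamma:D_{n+1}]=\sum_{i\leq n}c_i\leq\frac b{b-1}\,c_n.$$
By Lemma \ref{lem:depth}, $\Aut(\Gamma)$ acts on $L_n$ through the fixed finite group $\Aut(\Gamma)/A_1$. For a fixed finite group there is $c>0$ such that every module of dimension $h$ over $\Fp$ has at least $e^{ch^2}$ submodules \cite[Corollary 2.5]{HL}. This gives $e^{cc_n^2}$ characteristic subgroups between $D_{n+1}$ and $D_n$, which is the lower bound. The upper bound holds for the normal subgroups of every finitely generated group \cite{Lu}.
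\end{proof}

\section{Remarks and open questions}
\subsection{Free groups of higher rank}
Theorem \ref{thm:construction} with $A$ trivial gives Golod--Shafarevich quotients of $F_r$ satisfying \eqref{eq:upper}, for every $r\geq2$ and $\beta>0$. Our proof that the kernel can be made characteristic needs $r=2$. For $r\geq3$ there is no invariant commutator. The bound in Lemma \ref{lem:small} becomes $rc_{m+1}-c_m$, which is of order $r^m/m$, and the series in Corollary \ref{cor:bounded} diverges. By \cite{HL}, the characteristic subgroup growth does not distinguish $F_2$ from $F_r$. The following question might.

\begin{question}
Let $r\geq3$ and let $K$ be a characteristic subgroup of $F_r$ such that $F_r/K$ is a residually finite torsion group. Must $F_r/K$ be finite?
\end{question}

\subsection{Finite presentations}
Our construction adds new relations at every index $p^k$, and so it says nothing about finitely presented groups.

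\begin{question}
Is there a finitely presented Golod--Shafarevich group, abstract or pro-$p$, which satisfies \eqref{eq:upper} for some $\beta<1$?
\end{question}

\begin{thebibliography}{DDMS99}

\bibitem[BSP20]{BS} Y. Barnea and J.-C. Schlage-Puchta, \emph{Large normal subgroup growth and large characteristic subgroup growth}, J. Group Theory 23 (2020), 1--15. arXiv:1703.07866.

\bibitem[CFF23]{CF} R. Coulon and F. Fournier-Facio, \emph{Infinite simple characteristic quotients}, preprint, 2023.

\bibitem[DDMS99]{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem[Ers11]{Er11} M. Ershov, \emph{Kazhdan quotients of Golod--Shafarevich groups}, with appendices by M. Ershov and A. Jaikin-Zapirain, Proc. Lond. Math. Soc. 102 (2011), 599--636.

\bibitem[Ers12]{Er12} M. Ershov, \emph{Golod--Shafarevich groups: a survey}, Internat. J. Algebra Comput. 22 (2012), 1230001.

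\bibitem[Gol64]{Go} E. S. Golod, \emph{On nil-algebras and finitely approximable $p$-groups}, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 273--276.

\bibitem[HL25]{HL} L. Hanany and A. Lubotzky, \emph{Characteristic subgroup growth}, arXiv:2510.04150.

\bibitem[KS24]{KSc} S. Kionke and E. Schesler, \emph{Hereditarily just-infinite torsion groups with positive first $\ell^2$-Betti number}, arXiv:2401.04542.

\bibitem[KS16]{KSa} T. Koberda and R. Santharoubane, \emph{Quotients of surface groups and homology of finite covers via quantum representations}, Invent. Math. 206 (2016), 269--292.

\bibitem[Lub01]{Lu} A. Lubotzky, \emph{Enumerating boundedly generated finite groups}, J. Algebra 238 (2001), 194--199.

\bibitem[LS03]{LS} A. Lubotzky and D. Segal, \emph{Subgroup growth}, Progress in Mathematics 212, Birkh\"auser, 2003.

\bibitem[MP19]{MP} J. Malestein and A. Putman, \emph{Simple closed curves, finite covers of surfaces, and power subgroups of $\Out(F_n)$}, Duke Math. J. 168 (2019), 2701--2726.

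\bibitem[MRT16]{MRT} J. Min\'a\v c, M. Rogelstad and N. D. T\^an, \emph{Dimensions of Zassenhaus filtration subquotients of some pro-$p$-groups}, Israel J. Math. 212 (2016), 825--855.

\bibitem[Mor93]{Mo} S. Morita, \emph{Abelian quotients of subgroups of the mapping class group of surfaces}, Duke Math. J. 70 (1993), 699--726.

\bibitem[Qui68]{Qu} D. Quillen, \emph{On the associated graded ring of a group ring}, J. Algebra 10 (1968), 411--418.

\bibitem[SB14]{SB} A. Smoktunowicz and L. Bartholdi, \emph{Images of Golod--Shafarevich algebras with small growth}, Q. J. Math. 65 (2014), 421--438.

\bibitem[Zel91]{Ze} E. I. Zelmanov, \emph{Solution of the restricted Burnside problem for groups of odd exponent}, Izv. Akad. Nauk SSSR Ser. Mat. 54 (1990), 42--59; \emph{Solution of the restricted Burnside problem for $2$-groups}, Mat. Sb. 182 (1991), 568--592.

\end{thebibliography}

\end{document}
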